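\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{definition*}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\f}[3]{f_{\alpha_{#1};(K_{#2})^{#3}}}
\newcommand{\mA}{\mathcal A}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\mK}{\mathcal K}
\newcommand{\mL}{\mathcal L}
\newcommand{\mS}{\mathcal S}
\newcommand{\bA}{\mathbf A}
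\newcommand{\bL}{\mathbf L}
\newcommand{\bP}{\mathbf P}

\title{Tight Exponents for Multicolor Erd\H{o}s--Rogers Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large a $K_s$-free induced subgraph must exist in an $n$-vertex graph that is the union of $t$ triangle-free graphs? We determine the exponent of this multicolor Erd\H{o}s--Rogers function for $s\le5$ and every number of colors $t$. In particular, $f_{\alpha_5;K_3,K_3,K_3}(n)=n^{5/11+o(1)}$ and $f_{\alpha_5;K_3,K_3,K_3,K_3}(n)=n^{1/3+o(1)}$, which settles the exponents in two problems of Liu, Luo, and Ouyang. For every larger $s$, we determine the exponent for the first number of colors at which it was unknown, and we improve the general upper bound.
\end{abstract}

\section{Introduction}\label{sec:int}
For a graph $G$, let $\alpha_s(G)$ be the largest size of a vertex set that spans no $K_s$. The Erd\H{o}s--Rogers function $f_{s,b}(n)$, introduced in~\cite{ER62}, is the minimum of $\alpha_s(G)$ over $K_b$-free graphs on $n$ vertices. The case $s=2$ is the off-diagonal Ramsey problem, whose exponent was recently determined by Brada\v{c}~\cite{Bra26}. Morris, Sahasrabudhe, and Verstra\"ete~\cite{MSV26} found the order of $f_{s,s+1}(n)$. For $b\ge s+2\ge5$ the exponent is unknown. We refer to~\cite{Sud05a,Sud05b} for lower bounds and to~\cite{JS25,BJS26} for recent progress.

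This paper concerns the multicolor version proposed by Liu, Luo, and Ouyang~\cite{LLO25}.

\begin{definition*}[Multicolor Erd\H{o}s--Rogers function]
Let $\f sbt(n)=f_{\alpha_s;K_b,\ldots,K_b}(n)$ be the minimum of $\alpha_s(G)$ over all $n$-vertex graphs $G$ that have a $t$-edge-coloring with no monochromatic $K_b$.
\end{definition*}

Alon and R\"odl~\cite{AR05} proved that $\f23t(n)=n^{1/(t+1)+o(1)}$, and Andrades, Campos, and Morris~\cite{ACM26} have now determined this function up to a constant factor. For general $s$, let $r_t(b)$ be the $t$-color Ramsey number of $K_b$, and let $\ell=\ell(s,b)$ be the least integer with $r_\ell(b)>s$. The main construction of~\cite{LLO25} gives
\begin{equation}\label{eq:oldupper}
\f sbt(n)\le n^{1/(\lfloor t/\ell\rfloor+1)+o(1)}.
\end{equation}
Let $g(i)$ be the least $k$ for which $K_i$ has an edge-coloring with no monochromatic triangle and at most $k$ colors at each vertex. Thus $g(2)=1$ and $g(3)=g(4)=g(5)=2$. For $s\ge3$, Theorem~1.3 of~\cite{LLO25} states that $\f s3t(n)=\Omega(n^{a_t})$, where $a_t=1$ for $t<\ell$ and
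\begin{equation}\label{eq:oldlower}
\frac1{a_\ell}=2,\qquad \frac1{a_{\ell+1}}=2+\frac1{s+\lceil s/2\rceil-3},\qquad
\frac1{a_t}=1+\frac1{s-1}\sum_{i=2}^s\frac1{a_{t-g(i)}}\quad(t\ge\ell+2).
\end{equation}
These bounds determine the exponent when $t\le\ell$. Two open cases are singled out in~\cite{LLO25}: for $s=5$, the exponent was placed in $[5/11,1/2]$ for three colors and in $[20/61,1/3]$ for four.

Our first result gives the exponent for every number of colors when $s\le5$.

\begin{theorem}\label{thm:main}
For $s\in\{3,4,5\}$ and $t\ge1$, we have $\f s3t(n)=n^{1/\rho_s(t)+o(1)}$, where
\[
\rho_3(t)=\frac{2t}3+\frac59+\frac49\Bigl(-\frac12\Bigr)^t,\qquad
\rho_4(t)=\frac{3t}5+\frac{16}{25}+\frac9{25}\Bigl(-\frac23\Bigr)^t,
\]
and $\rho_5(1)=1$, $\rho_5(2)=2$, $\rho_5(4)=3$,
\[
\rho_5(t)=\begin{dcases}
\frac{20t+17}{35}&\text{if $t\ge3$ is odd},\\
\frac{20t+17}{35}+\frac9{56}\Bigl(\frac23\Bigr)^{(t-6)/2}&\text{if $t\ge6$ is even}.
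\end{dcases}
\]
In particular, $f_{\alpha_5;K_3,K_3,K_3}(n)=n^{5/11+o(1)}$ and $f_{\alpha_5;K_3,K_3,K_3,K_3}(n)=n^{1/3+o(1)}$.
\end{theorem}

For $s\in\{3,4\}$, this says that~\eqref{eq:oldlower} is always tight. For $s=5$ and $t\ge5$, neither~\eqref{eq:oldupper} nor~\eqref{eq:oldlower} is tight. Our second result improves~\eqref{eq:oldupper} for general $s$ and $b$.

\begin{theorem}\label{thm:general}
Let $s\ge b\ge3$ and $t>\ell=\ell(s,b)$. Then $\f sbt(n)\le n^{1/\rho+o(1)}$ holds with
\begin{enumerate}[(i)]
\item $\displaystyle\rho=\Bigl\lfloor\frac t\ell\Bigr\rfloor+1+\frac1{s+\lceil s/2\rceil-3}$, provided that $\ell$ does not divide $t$;
\item $\displaystyle\rho=1+\frac{(s-1)(t-\ell+1)}{\ell(s-1)-\binom\ell2}$.
\end{enumerate}
\end{theorem}

Here $\ell\ge2$, so the coefficient of $t$ in~(ii) exceeds $1/\ell$. At $t=\ell+1$, part~(i) matches~\eqref{eq:oldlower}, which settles the first open case for every $s$.

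\begin{corollary}\label{cor:layer}
If $s\ge3$ and $r_{t-2}(3)\le s<r_{t-1}(3)$, then
\[ \f s3t(n)=n^{\frac{s+\lceil s/2\rceil-3}{2s+2\lceil s/2\rceil-5}+o(1)}. \]
\end{corollary}

When there are many colors, we locate the exponent up to a factor that tends to $1$ as $s\to\infty$.

\begin{theorem}\label{thm:many}
For every $s\ge3$, all sufficiently large $t$, and all $n\ge n_0(s,t)$,
\[ n^{(g(s)-2)/t}\le\f s3t(n)\le n^{g(s)/(t-s^2)}. \]
\end{theorem}

\noindent\textbf{Notation and Organization.}
The integers $s,b\ge3$ and $t$ are fixed throughout. We write $ij$ for $\{i,j\}$, and similarly for other small sets. In Section~\ref{sec:constr}, we describe the product construction. We use it in Section~\ref{sec:upper} to prove all the upper bounds. The lower bounds are proved in Section~\ref{sec:lower}, and Section~\ref{sec:con} discusses what remains open.

\section{The Product Construction}\label{sec:constr}
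In a coloring with no monochromatic triangle, one can get rid of a color by passing to a neighborhood in that color. The cost is a loss in the number of vertices, and the loss is large when the color is sparse. On the other hand, the colors together must be dense enough to form many copies of $K_s$. We balance these demands by correlating the colors through subspace arrangements, and by planting further copies of $K_s$ in the places where some colors have disappeared.

Overlaying independent blow-ups goes back to Alon and R\"odl~\cite{AR05}. Hefty, Horn, King, and Pfender~\cite{HHKP25} overlaid two blow-ups in the same color and deleted edges to destroy the mixed triangles, an idea also used in~\cite{MSV26}. We use a different deletion rule, which handles any constant number of dependent layers.

\subsection{Templates and schemes}
An \emph{arrangement} is a finite-dimensional rational vector space $Y$ with subspaces $X_1,\ldots,X_s$. For $S\subseteq[s]$ and $F\subseteq E(K_s)$, define the \emph{defect} and the \emph{rank} by
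\[ D(S)=\sum_{i\in S}\dim X_i-\dim\sum_{i\in S}X_i,\qquad \rk F=\dim\sum_{ij\in F}(X_i\cap X_j). \]
Both are additive under direct sums. A \emph{weighted arrangement} is a formal combination of arrangements with nonnegative rational coefficients, to which we extend $D$ and $\rk$ linearly.

\begin{definition}
A \emph{template} is a coloring of $E(K_s)$ with no monochromatic $K_b$, together with a weighted arrangement in which every edge has positive rank and
\begin{equation}\label{eq:adm}
D(S)\le|S|-1\qquad\text{for all nonempty }S\subseteq[s].
\end{equation}
The \emph{price} of a nonempty set $B$ of its colors is the least rank of an edge set whose set of colors is $B$.
\end{definition}

Prices are monotone and subadditive. The following game keeps track of the cost of removing colors.

\begin{definition}
A \emph{scheme} on the colors $[t]$ is a finite set of \emph{offers}. Each offer consists of a template with colors in $[t]$ and a condition saying when the offer is \emph{open}. A \emph{play} is a finite sequence of \emph{purchases}, each of which buys a nonempty set of colors from a currently open offer at its price. The \emph{record} is the set of pairs (offer, color) bought so far. Each condition depends only on the record, and remains true when the record grows.

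A color is \emph{dead} once it has been bought, and \emph{alive} until then. A play is \emph{blocking} if at its end every open offer uses a dead color. The \emph{value} of the scheme is the least total cost of a blocking play.
\end{definition}

\begin{proposition}\label{prop:transfer}
If there is a scheme on $t$ colors with value at least $V$, where $V>0$ is rational, then $\f sbt(n)\le n^{1/(1+V)+o(1)}$.
\end{proposition}

We build the graph in this section and complete the proof at the start of the next one.

\subsection{The graph}
Choose a positive integer $d$ that clears the denominators of $V$ and of all the weights, and put $w=dV$. After multiplying the weights by $d$ and taking direct sums, each template has an ordinary arrangement, with defects and ranks $d$ times as large. Fix a sufficiently small $\eta>0$, and set
\[ \delta=\frac{\eta}{16s},\qquad K=\lfloor w/\delta\rfloor+1,\qquad k=w(w+1)+9K. \]
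Let $q$ be a large prime, $h=q^d$, and $L=\lceil q^\eta\rceil$. We reduce the arrangements modulo $q$. For large $q$, this preserves all defects and ranks. Asymptotic notation in this section refers to $q\to\infty$ with $\eta$ fixed.

\paragraph{Nodes and atoms.}
We create a finite set of \emph{nodes}. Each node $J$ carries an offer, whose arrangement lives in a space $Y_J$. The \emph{atoms} of $J$ are the pairs $(J,e)$ with $e\in E(K_s)$, colored as in the template. Each node also has a \emph{prerequisite} $P_J$, which is a set of atoms of earlier nodes. A set $P$ of atoms is \emph{closed} if $(J,e)\in P$ implies $P_J\subseteq P$. For any set $Z$ of atoms, put
\[ \dim Z=\sum_J\rk\{e:(J,e)\in Z\}, \]
using the scaled ranks. A closed set $P$ defines a play: go through its nodes in order of creation, and buy from the offer of each node the colors of its atoms in $P$. This play costs at most $(\dim P)/d$.

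The nodes are created in rounds $r=0,1,\ldots,t$. In round $r$, consider each closed set $P$ of atoms from earlier rounds that has exactly $r$ colors and $\dim P<w$. Its play is not blocking, so it leaves open an offer that uses no color of $P$. Create $k$ nodes with this offer and with prerequisite $P$. By monotonicity of the conditions, the play of every closed set is legal. A closed set containing an atom from round $r$ has more than $r$ colors. Hence, in the end, \emph{every closed set $P$ with $\dim P<w$ is the prerequisite of $k$ nodes that use no color of $P$.} The number of nodes does not depend on $q$.

For an atom $a=(J,e)$, write $\bar a=P_J\cup\{a\}$, which is a closed set. A \emph{rival} of $a$ is an atom of the same color that belongs to a different node.

\paragraph{Vertices.}
Let $\Omega_J=Y_J^*\times[L]$, where $Y_J^*$ is the dual space, and let $\Omega=\prod_J\Omega_J$. If $v\in\Omega$ and $v_J=(y,z)$, we call $z$ the \emph{$J$-label} of $v$. For $a=(J,ij)$, we let $v[a]$ be the restriction of $y$ to $X_i\cap X_j$. Write $v[Z]=(v[a])_{a\in Z}$. Each value of $v[Z]$ is taken by $q^{-\dim Z}|\Omega|$ points.

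The labels decide which position of the template a vertex takes.

\begin{lemma}\label{lem:labels}
For large $L$, there is a family $\mH$ of ordered $s$-tuples of distinct elements of $[L]$ such that
\begin{enumerate}[(i)]
\item two tuples share at most one element, and any set of at least two labels whose pairs are all covered by tuples lies in a single tuple;
\item $\mH$ meets $I_1\times\cdots\times I_s$ whenever $I_1,\ldots,I_s\subseteq[L]$ have size at least $L^{1-1/(8s)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take each tuple independently with probability $L^{5/4-s}$. Each product in~(ii) contains $\Omega(L^{9/8})$ chosen tuples in expectation. By Chernoff's inequality and a union bound over at most $2^{sL}$ products, with high probability each contains at least $L$. The expected number of Berge cycles of length two or three is $O(L^{3/4})$. Deleting a tuple from each such cycle gives~(i), and with high probability preserves~(ii).
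\end{proof}

\paragraph{Edges.}
Let $\sigma$ be a function that assigns an atom to every triple $(u,a',\xi)$, where $u\in\Omega$, $a'$ is an atom, and $\xi$ is a possible value of $v[\bar a']$. For $a=(J,e)$, a pair $uv$ is an \emph{$a$-edge} if
\begin{enumerate}[label=(E\arabic*)]
\item $u[\bar a]=v[\bar a]$, and the $J$-labels of $u$ and $v$ occupy the two positions in $e$ in a tuple of $\mH$;
\item $u[\bar a']\ne v[\bar a']$ for every rival $a'$ of $a$;
\item $\sigma(u,a',v[\bar a'])=\sigma(v,a',u[\bar a'])=a$ for every rival $a'$ of $a$.
\end{enumerate}
Let $G_*$ be the graph on $\Omega$ formed by all these edges. Assign to each edge one atom $a$ for which it is an $a$-edge, and give it the color of $a$.

\begin{lemma}\label{lem:free}
For every $\sigma$, the graph $G_*$ has no monochromatic $K_b$.
\end{lemma}
\begin{proof}
We first show that the atoms of a monochromatic triangle belong to one node. Otherwise, we can name its vertices $u,v,v'$ so that the atom $a'$ of $vv'$ is a rival of the atoms of both $uv$ and $uv'$. Since $v[\bar a']=v'[\bar a']$, condition (E3) shows that $uv$ and $uv'$ have the same atom $a=\sigma(u,a',v[\bar a'])$. Then $v[\bar a]=u[\bar a]=v'[\bar a]$, which contradicts (E2) for $vv'$.

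It follows that all atoms of a monochromatic $K_b$ belong to one node $J$. By Lemma~\ref{lem:labels}(i), the $J$-labels of its vertices lie in a single tuple. Their positions form a monochromatic $K_b$ in the template of $J$, which is impossible.
\end{proof}

We now choose $\sigma$. Put $m=\lceil\log^2q\rceil$. Call a list of points \emph{$J$-separated} if, for every rival $a'$ of an atom of $J$, the values $v[\bar a']$ along the list are distinct.

\begin{lemma}\label{lem:sigma}
There is a choice of $\sigma$ with the following property. For every node $J$ and every $J$-separated list split into $s$ groups of $m$ points, one can pick $v_i$ from the $i$-th group so that each pair $v_iv_j$ satisfies \textup{(E3)} for the atom $(J,ij)$.
\end{lemma}
\begin{proof}
Choose $\sigma$ uniformly at random, and fix $J$ and the groups. By separation, the conditions (E3) for different pairs involve disjoint sets of arguments of $\sigma$. They are therefore independent, and each holds with probability $\Omega(1)$. The complete $s$-partite graph on the groups contains $\Omega(m^2)$ edge-disjoint copies of $K_s$, as a greedy choice shows. So the failure probability is $e^{-\Omega(m^2)}$, while there are only $e^{O(m\log q)}$ choices of $J$ and the groups.
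\end{proof}

\subsection{Balanced supersaturation}
For a hypergraph $\mG$, let $\Delta_i(\mG)$ be the largest number of edges through a set of $i$ vertices. Put $\lambda=q^{s(w+2)\eta}$.

\begin{lemma}\label{lem:supersat}
If $A\subseteq\Omega$ and $|A|>q^{-(1-\eta)w}|\Omega|$, then there is a nonempty $s$-uniform hypergraph $\mG$ on $A$, whose edges are cliques of $G_*$, such that
\[ \Delta_i(\mG)\le\lambda\Bigl(\frac h{|A|}\Bigr)^{i-1}\frac{e(\mG)}{|A|}\qquad\text{for all }i\in[s]. \]
\end{lemma}
\begin{proof}
\emph{Passing to a spread subset.} We begin with the maximization familiar from~\cite{ALWZ21,KZ24}. Choose a set $Z$ of atoms and a set $A'=\{v\in A:v[Z]=\xi\}$ to maximize $|A'|q^{\eta\dim Z}$, and subject to this take $Z$ maximal. Then
\[ |A|\le|A'|q^{\eta\dim Z}\le q^{-(1-\eta)\dim Z}|\Omega|. \]
Hence $\dim Z<w$ and $|A'|\ge q^{-\eta w}|A|\ge q^{-w}|\Omega|$. If $a\notin Z$, then $\dim(Z\cup\{a\})>\dim Z$, since otherwise $v[a]$ is constant on $A'$ and $a$ could be added to $Z$. Consequently,
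\begin{equation}\label{eq:spread}
\text{for $a\notin Z$, each value of $v[a]$ is taken at most $q^{-\eta}|A'|$ times on $A'$.}
\end{equation}

The set $P=\{a:\bar a\subseteq Z\}$ is closed and has $\dim P<w$. Consider the $k$ nodes with prerequisite $P$. The set $Z$ meets at most $w$ nodes, as does every prerequisite. So $\bigcup_{a\in Z}\bar a$ meets at most $w(w+1)$ nodes, and we can choose $9K$ of our $k$ nodes that it does not meet. Call them \emph{candidates}. For each candidate $J$,
\begin{equation}\label{eq:rival}
\text{if $a'$ is a rival of an atom of $J$, then $\bar a'$ has an atom that is in neither $Z$ nor $J$.}
\end{equation}
Indeed, if $a'\notin Z$, take $a'$ itself. If $a'\in Z$, then $\bar a'$ contains no atom of $J$. Moreover $\bar a'\not\subseteq Z$, because the color of $a'$ does not occur in $P$.

\smallskip
\emph{Choosing a node.} Call a node $J$ \emph{predictable} at $v\in\Omega$ if there is a \emph{witness} $J'\ne J$ with
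\[ |\{u\in A':u_J=v_J,\ u_{J'}=v_{J'}\}|>\frac{q^\delta}{|\Omega_J|}\,|\{u\in A':u_{J'}=v_{J'}\}|. \]
Given $J,J'$ and $v_{J'}$, this holds for at most $q^{-\delta}|\Omega_J|$ values of $v_J$. Suppose that $3K$ nodes are predictable at $v$, and fix a witness for each. A digraph with outdegrees at most one is $3$-colorable, so some $K$ of these nodes have all their witnesses outside these $K$. Choosing the other coordinates first, we see that the number of such $v$ is $O(q^{-K\delta}|\Omega|)=o(|A'|)$.

By averaging, some candidate $J$ is unpredictable at half or more of the points of $A'$. Fix this $J$, write $Y=Y_J$, and put $M=|A'|/|\Omega_J|$. For $x\in\Omega_J$, let $A_x$ be the set of $v\in A'$ with $v_J=x$ at which $J$ is unpredictable. For $J'\ne J$ and $E\subseteq\Omega_{J'}$, summing over the values in $E$ gives
\[ |\{v\in A_x:v_{J'}\in E\}|\le q^\delta M\,\frac{|\{v\in A':v_{J'}\in E\}|}{|A'|}. \]
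In particular, $|A_x|\le q^\delta M$. By~\eqref{eq:spread} and~\eqref{eq:rival}, for every rival $a'$ of an atom of $J$,
\begin{equation}\label{eq:fiber}
\text{each value of $v[\bar a']$ is taken at most $q^{\delta-\eta}M$ times on $A_x$.}
\end{equation}
Call $x$ \emph{rich} if $|A_x|\ge M/4$. Since $\sum_x|A_x|\ge M|\Omega_J|/2$, at least a $q^{-\delta}/4$ fraction of $\Omega_J$ is rich. Let $B$ be the set of $y\in Y^*$ for which $(y,z)$ is rich for at least $q^{-\delta}L/8$ labels $z$. Then $B$ has density $\beta\ge q^{-\delta}/8$ in $Y^*$.

\smallskip
\emph{Edge counting.} Consider the vector space
\[ \Lambda=\{(y_1,\ldots,y_s)\in(Y^*)^s:\text{some $y\in Y^*$ has $y_i\in y+X_i^\perp$ for all $i$}\}. \]
A uniform element of $\Lambda$ is obtained by choosing $y$ uniformly and then each $y_i\in y+X_i^\perp$ uniformly and independently. For each $i$, the cosets of $X_i^\perp$ in which $B$ has density below $\beta/(2s)$ contain at most $|B|/(2s)$ points of $B$. So with probability at least $\beta/2$, the point $y$ lies in none of these cosets. Thus $|\Lambda\cap B^s|\ge(\beta/2s)^{s+1}|\Lambda|$.

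Since $q^{-\delta}L/8\ge L^{1-1/(8s)}$, for each $(y_1,\ldots,y_s)\in\Lambda\cap B^s$ we can fix $(z_1,\ldots,z_s)\in\mH$ such that every $x_i=(y_i,z_i)$ is rich. As $P_J\subseteq Z$, every pair in $A_{x_i}\times A_{x_j}$ satisfies (E1) for $(J,ij)$. Sample $m$ independent uniform points from each $A_{x_i}$. By~\eqref{eq:fiber}, the resulting list is $J$-separated with probability $1-O(m^2q^{\delta-\eta})\ge1/2$. In that case (E2) holds too, and Lemma~\ref{lem:sigma} gives a clique with one vertex from each sample. Hence at least a $1/(2m^s)$ fraction of $A_{x_1}\times\cdots\times A_{x_s}$ consists of cliques. Let $\mG$ consist of all the cliques in these products. Then
\[ e(\mG)\ge q^{-(s+1)\delta-o(1)}|\Lambda|M^s. \]

\emph{Codegree conditions.} For $S\subseteq[s]$ with $|S|=i$, the projection of $\Lambda$ to the coordinates in $S$ has dimension
\[ \dim\sum_{j\in S}X_j+\sum_{j\in S}(\dim Y-\dim X_j)\ge i\dim Y-d(i-1), \]
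by~\eqref{eq:adm}. Therefore $\Delta_i(\mG)=O\bigl(|\Lambda|h^{i-1}|Y^*|^{-i}(q^\delta M)^{s-i}\bigr)$, and
\[ \frac{\Delta_i(\mG)}{e(\mG)}\le q^{2s\delta+o(1)}\frac{h^{i-1}}{(M|Y^*|)^i}. \]
Since $M|Y^*|=|A'|/L\ge q^{-(w+1)\eta-o(1)}|A|$, the lemma follows.
\end{proof}

\section{Upper Bounds for Multicolor Erd\H{o}s--Rogers Functions}\label{sec:upper}
As in~\cite{JS25,LLO25}, we combine supersaturation with the container theorem~\cite{BMS15,ST15} and then sample vertices. We use the following form.

\begin{lemma}[{\cite[Corollary 1]{JS25}}]\label{lem:container}
Let $\mG$ be a nonempty $s$-uniform hypergraph on $N$ vertices, and let $p,\lambda>0$ be such that $pN$ and $N/\lambda$ are integers. If $\Delta_i(\mG)\le\lambda p^{i-1}e(\mG)/N$ for all $i\in[s]$, then there are at most $N^{spN}$ sets, each of size at most $(1-2^{-s(s+1)}/\lambda)N$, such that every independent set lies in one of them.
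\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
Put $\mu=q^{-(1-\eta)w}$. As $\eta$ is small, we have $\lambda\le q$ and $|\Omega|\ge q^k\ge q^{d+w+2}$. If $|A|>\mu|\Omega|$, we may apply Lemma~\ref{lem:container} to the hypergraph of Lemma~\ref{lem:supersat}, with $p=h/|A|$ and with $\lambda$ increased by a factor of at most two for integrality. Start from $\Omega$ and iterate. After $O(\lambda\log q)$ rounds, we have $\exp(O(h\lambda\log^2q))$ containers of size at most $\mu|\Omega|$, and every $K_s$-free set of $G_*$ lies in one of them.

Take a uniformly random set of $N=q^{d+w}$ vertices, and let $r=\lceil\lambda^2h\rceil\ge8N\mu$. A given container includes $r$ of these vertices with probability at most $\binom Nr\mu^r\le(e/8)^r$. There are $e^{o(r)}$ containers. So some induced subgraph of $G_*$ on $h^{1+V}$ vertices has $\alpha_s<r$, and it has no monochromatic $K_b$ by Lemma~\ref{lem:free}. Bertrand's postulate and passing to induced subgraphs cover all large $n$. Since $\eta$ is arbitrarily small, the proposition follows.
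\end{proof}

It remains to design schemes. To make a scheme \emph{available} under a condition means to add that condition to each of its offers.

\subsection{Basic templates and the general bounds}
For $T\subseteq[s]$, let $\bL_T$ be the arrangement with $Y=\mathbb Q$, where $X_i=Y$ for $i\in T$ and $X_i=0$ otherwise. Its defect is $D(S)=\max\{|S\cap T|-1,0\}$. A \emph{block} is a template with $\ell$ colors and arrangement $\bL_{[s]}$. All its prices are $1$. Offering $\lfloor t/\ell\rfloor$ blocks on disjoint sets of colors recovers~\eqref{eq:oldupper}.

For $r\ge2$, take linear forms $\phi_1,\ldots,\phi_s$ on $\mathbb Q^r$ such that any $r$ or fewer are independent. In the arrangement $\bP_r$, the space $Y$ consists of the quadratic forms on $\mathbb Q^r$, and $X_i$ consists of those divisible by $\phi_i$. As the spaces $X_i$ are added one by one, the dimension of their sum grows by $r,r-1,\ldots,1,0,0,\ldots$. Hence
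\begin{equation}\label{eq:Pr}
D(S)=\sum_{j=1}^{|S|-1}\min\{j,r\}.
\end{equation}
The space $X_i\cap X_j$ is spanned by $\phi_i\phi_j$. Every set $F$ of at most $r$ edges has rank $|F|$. To see this, fix $ij\in F$ and choose an endpoint outside $\{i,j\}$ from each other edge. The at most $r-1$ corresponding forms have a common zero at which $\phi_i\phi_j$ does not vanish.

Put $s'=\lceil s/2\rceil$, and split $[s]$ into halves $T,T'$ with $|T|=s'$. Call an edge \emph{crossing} if it joins the halves, and \emph{inner} otherwise. For rationals $0<\alpha\le1$ and $0\le\beta\le1$, let $\gamma=\min\{\alpha,\beta\}$ and
\[ \bA(\alpha,\beta)=\gamma\bP_2+(\alpha-\gamma)\bL_{[s]}+(\beta-\gamma)(\bL_T+\bL_{T'}). \]
Crossing edges have rank $\alpha$, and inner edges have rank $\max\{\alpha,\beta\}$. Two distinct edges have rank at least $\alpha+\beta$ if one of them is inner, and exactly $\alpha+\beta$ whenever $\beta\le\alpha$. For $|S|\ge2$, the defect is $(\alpha+\beta)(|S|-2)+\alpha$ if $S$ meets both halves, and $(\alpha+\beta)(|S|-2)+\max\{\alpha,\beta\}$ otherwise. These expressions are linear in $|S|$, so~\eqref{eq:adm} holds provided that
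\begin{equation}\label{eq:ab}
(s-1)\alpha+(s-2)\beta\le s-1\qquad\text{and}\qquad(s'-2)\alpha+(s'-1)\beta\le s'-1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(i) Put $M=s+s'-3$, $\alpha=(s'-1)/M$, and $\beta=(s-1)/M$. Both conditions in~\eqref{eq:ab} hold with equality. Let $\mathsf H$ be the template on $\bA(\alpha,\beta)$ in which the crossing edges have one color and the inner edges are colored from $\ell$ further colors with no monochromatic $K_b$.

The scheme $\mA$ on these $\ell+1$ colors always offers $\mathsf H$. Once a color is dead, it also offers a block on the other $\ell$ colors. A blocking play starts with a purchase from $\mathsf H$ and kills at least two colors. It costs at least $\alpha+1\ge1+1/M$ if it uses a block, and at least $\alpha+\beta=1+1/M$ otherwise. Adding $\lfloor t/\ell\rfloor-1$ always open blocks on disjoint sets of new colors gives a scheme of value at least $\lfloor t/\ell\rfloor+1/M$ on $\ell\lfloor t/\ell\rfloor+1\le t$ colors.

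(ii) Let $\theta=(s-1)/(\ell(s-1)-\binom\ell2)$. By~\eqref{eq:Pr}, the ratio $D(S)/(|S|-1)$ for $\bP_\ell$ is nondecreasing in $|S|$ and equals $1/\theta$ at $S=[s]$. So $\theta\bP_\ell$ satisfies~\eqref{eq:adm}. Offer a template with this arrangement on every set of $\ell$ colors. A blocking play kills at least $t-\ell+1$ colors and pays $\theta$ for each.

In both cases, we conclude by Proposition~\ref{prop:transfer}.
\end{proof}

From now on, $b=3$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:many}]
Color $K_s$ with no monochromatic triangle and at most $g(s)$ colors at each vertex. Let $T_c$ be the set of vertices incident with color $c$, and use the weighted arrangement $\frac1{g(s)}\sum_c\bL_{T_c}$. Adding a vertex to $S$ increases $D(S)$ by at most $1$, so this is a template. Any $j$ colors cost at least $j/g(s)$. Offer it with every injective naming of its colors by elements of $[t]$. A blocking play leaves fewer than $\binom s2$ colors alive, so the value exceeds $(t-s^2)/g(s)$.
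\end{proof}

\subsection{Triangles and \texorpdfstring{$K_4$}{K4}}
All our conditions are built from statements of the forms ``color $i$ is dead'' and ``color $i$ has been bought from offer $O$''. We may therefore also consider plays in which a color is dead from the start. A scheme with a distinguished color $*$ has \emph{type} $(u,v)$ if its value is at least $v$, and every blocking play with $*$ dead from the start costs at least $u$.

\begin{lemma}\label{lem:extend}
Let $\mS$ be a scheme of type $(u,v)$, and consider a template with two new colors $i,j$ and prices $p_i,p_j,p_{ij}$. Then there is a scheme with $*$ replaced by the two colors $i,j$, and with $i$ distinguished, of type
\[ \bigl(\min\{v,\ p_j+u\},\ \min\{p_i+v,\ p_j+v,\ p_{ij}+u\}\bigr). \]
\end{lemma}
\begin{proof}
The given template is always on offer, and we call this offer the \emph{root}. Every offer of $\mS$ gets two copies. In the first, $*$ is renamed $i$ and we also require $j$ to be dead. In the second, the roles of $i$ and $j$ are exchanged. In the conditions inherited from $\mS$, a purchase from either copy counts as a purchase from the original, and $*$ counts as dead when both $i$ and $j$ are dead.

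In a blocking play, either $i$ is dead from the start, or the first purchase buys one of $i,j$ from the root. If the other color is never bought from the root, the purchases from the copies form a blocking play of $\mS$. If it is, they form a blocking play of $\mS$ with $*$ dead from the start. These cases give the stated bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $s\in\{3,4\}$]
Define $d_1=0$ and $(s-1)d_m+(s-2)d_{m-1}=s-1$, so that $0<d_m\le1$ for $m\ge2$. Put $u_m=d_1+\cdots+d_m$, with $u_0=0$. Solving the recurrence gives $1+u_t=\rho_s(t)$. The sequence $1+u_t$ also satisfies the initial conditions and the recurrence for $1/a_t$ in~\eqref{eq:oldlower}, which gives the lower bound.

The empty scheme on one color has type $(u_0,u_1)=(0,0)$. Suppose that we have a scheme of type $(u_{m-2},u_{m-1})$ on $m-1$ colors. Since $s'=2$, the arrangement $\bA(d_m,d_{m-1})$ satisfies~\eqref{eq:ab}, and we may color the crossing edges $i$ and the inner edges $j$. The prices are $p_i=d_m$, $p_j=\max\{d_m,d_{m-1}\}$, and $p_{ij}\ge d_m+d_{m-1}$. Lemma~\ref{lem:extend} gives a scheme of type $(u_{m-1},u_m)$ on $m$ colors. Proposition~\ref{prop:transfer} now gives the upper bound for $t\ge2$, and $t=1$ is trivial.
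\end{proof}

\subsection{The case of \texorpdfstring{$K_5$}{K5}}
Let $s=5$ and $v_m=\rho_5(m)-1$. For even $m\ge6$, put $\eps_m=\frac9{56}(2/3)^{(m-6)/2}$. Then $v_m=\frac65+\frac47(m-3)$ for odd $m\ge3$, and $v_m=\frac65+\frac47(m-3)+\eps_m$ for even $m\ge6$. For odd $m\ge3$, define $y_m$ by
\begin{equation}\label{eq:y}
v_{m+1}-v_{m-1}=1+\frac{y_m}4.
\end{equation}
Thus $y_3=0$, $y_5=\frac3{10}$, $y_7=\frac5{14}$, $y_9=\frac37$, and $y_m$ increases to $\frac47$. For odd $m\ge7$,
\begin{equation}\label{eq:y2}
v_{m-1}-v_{m-2}=\frac47+\eps_{m-1}=1-\frac{3y_m}4.
\end{equation}

The \emph{pentagon coloring} of $K_5$ has two color classes, each a $5$-cycle. For rational $0\le y\le4/7$, let $\mathsf T_y$ be the template with this coloring and the arrangement $\bA(1-3y/4,y)$, which satisfies~\eqref{eq:ab}. Each color costs $1-3y/4$, and the two together cost $1+y/4$.

For $x\ge3$, let $\mA(x)$ be the scheme $\mA$ with crossing color $x$ and inner colors $1,2$. Its template $\mathsf H$ sells $x$ for $2/5$, either of $1,2$ for $4/5$, and any two colors for at least $6/5$. Call a purchase \emph{late} if its offer uses color $1$ or $2$, and \emph{early} otherwise. A color $x\ge3$ that is dead from the start counts as bought early.

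\begin{lemma}\label{lem:end}
Let $m\ge3$, and suppose that a play leaves at most one color of $[m]$ alive. Suppose also that every late purchase is made from some $\mA(x)$ at a time when all colors of $\{3,\ldots,m\}\setminus\{x\}$ are dead. Then either all of $3,\ldots,m$ are bought early and the late purchases cost at least $4/5$, or all but one are bought early and the late purchases cost at least $6/5$.
\end{lemma}
\begin{proof}
Some purchase includes $1$ or $2$, and costs at least $4/5$. Let the first late purchase be from $\mA(x)$. All of $\{3,\ldots,m\}\setminus\{x\}$ are bought early, so we may assume that $x\le m$ and that $x$ is never bought early. If there are two or more late purchases, they cost at least $4/5+2/5$. If there is only one, it includes two of $x,1,2$ and is made while all three are alive. It is then from $\mathsf H$, and costs at least $6/5$.
\end{proof}

\begin{lemma}\label{lem:odd}
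For every $t\ge3$, there is a scheme $\mL_t$ on $t$ colors with value at least $\frac65+\frac47(t-3)$.
\end{lemma}
\begin{proof}
Offer $\mathsf T_{4/7}$ on every pair of colors in $\{3,\ldots,t\}$. For each $x$ in this set, make $\mA(x)$ available when the other colors of the set are dead. A blocking play leaves at most one color alive, and early purchases cost $4/7$ per color. Since $\frac47+\frac45>\frac65$, Lemma~\ref{lem:end} gives the result.
\end{proof}

An even number of colors requires one more template.

\begin{lemma}\label{lem:special}
There is a template $\mathsf S$ on the colors $3,4,5$ with prices
\[ p_5=0.3,\qquad p_3=p_4=0.8,\qquad p_{35}=p_{45}=1.1,\qquad p_{34}=1.2,\qquad p_{345}=1.5. \]
\end{lemma}
\begin{proof}
Name the vertices $a,a',1,2,3$. Give color $5$ to the edges between $\{a,a'\}$ and $\{1,2,3\}$, color $4$ to $aa',12,13$, and color $3$ to $23$. Let $\mathbf Q$ be the arrangement in the space with basis $e_0,e_1,e_2,e_3$ given by
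\[ X_a=\langle e_1,e_2,e_3\rangle,\qquad X_{a'}=\langle e_1+e_0,e_2+e_0,e_3+e_0\rangle,\qquad X_i=\langle e_i,e_0\rangle\quad(i=1,2,3). \]
Use the weighted arrangement
\[ \tfrac1{10}\bigl(3\mathbf Q+2\bL_{aa'}+\bL_{123}+4\bL_{12}+4\bL_{13}+4\bL_{23}\bigr). \]
Up to exchanging $a,a'$ and permuting $1,2,3$, its defects are as follows, so~\eqref{eq:adm} holds.
\[
\begin{array}{c|ccccccccc}
S&aa'&a1&12&aa'1&a12&123&aa'12&a123&aa'123\\\hline
D_{\mathbf Q}(S)&2&1&1&4&3&2&6&5&8\\
10D(S)&8&3&8&14&14&20&25&29&40
\end{array}
\]
In $\mathbf Q$, the intersections for the edges $ai$, $a'i$, $ij$, $aa'$ are $\langle e_i\rangle$, $\langle e_i+e_0\rangle$, $\langle e_0\rangle$, $\langle e_1-e_2,e_2-e_3\rangle$. Hence an edge of color $3$ or $4$ has weighted rank $0.8$, and one edge of each of these colors together have rank $1.2$ or $1.6$. In every case, adding an edge of color $5$ adds $0.3$.
\end{proof}

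\begin{lemma}\label{lem:five}
There is a scheme $\mF$ on the colors $[5]$, with $5$ distinguished, of type $(2,2.3)$.
\end{lemma}
\begin{proof}
The template $\mathsf S$ is always on offer. For each $x\in\{3,4,5\}$, offer a block on $\{3,4,5\}\setminus\{x\}$ once $x$ is dead. Call these the \emph{upper blocks}. Offer a block on $\{1,2\}$ once something has been bought from an upper block. Finally, for $x\in\{3,4,5\}$, make $\mA(x)$ available once the colors $\{3,4,5\}\setminus\{x\}$ are dead and at least one of $3,4$ has been bought from $\mathsf S$.

Suppose that a blocking play uses an upper block. Then it also kills $1$ or $2$. Doing so through some $\mA(x)$ brings the cost to at least $0.8+1+0.8$. Otherwise the play pays for two blocks, and it also starts with a purchase from $\mathsf S$ unless $5$ is dead from the start. This gives the bounds $2$ and $2.3$.

A blocking play that uses no upper block kills two of $3,4,5$ and makes some $\mA(x)$ available. So it leaves at most one color alive. By Lemma~\ref{lem:end}, it costs at least $\min\{1.5+0.8,\ 1.1+1.2\}=2.3$. If $5$ is dead from the start, the bound is $\min\{1.2+0.8,\ 0.8+1.2\}=2$.
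\end{proof}

\begin{lemma}\label{lem:even}
For every even $t\ge6$, there is a scheme on $t$ colors with value at least $v_t$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:extend} to $\mF$, with root $\mathsf T_{3/10}$ on the colors $5,6$. The resulting scheme $\mE$ has value at least $\min\{0.775+2.3,\ 1.075+2\}=3.075=v_6$. Add to every non-root offer of $\mE$ the condition that something has been bought from the root. This does not change its value. Now let $t\ge8$, and define a scheme as follows.
\begin{itemize}
\item For even $m$ with $8\le m\le t$, the offer $E_m$ has template $\mathsf T_{y_{m-1}}$ on $\{m-1,m\}$, and opens when level $m$ is \emph{reached}. Level $t$ is reached at the start. Level $m-2$ is reached when both colors have been bought from $E_m$.
\item The scheme $\mE$ is available when level $6$ is reached.
\item For the same $m$ and for $i\in\{m-1,m\}$, the \emph{side offer} $O_{m,i}$ has template $\mathsf T_{y_{m-1}}$ on $\{i,m-2\}$. It opens when the color of $E_m$ other than $i$ has been bought from $E_m$.
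\item The scheme $\mL_t$ is available once something has been bought from a side offer.
\end{itemize}
By~\eqref{eq:y} and~\eqref{eq:y2}, each of $E_m$ and $O_{m,i}$ sells one color for $\frac47+\eps_{m-2}$, and both for $v_m-v_{m-2}=\frac87+\eps_m-\eps_{m-2}$.

Take a blocking play, and let $m$ be the lowest level reached. The purchases from $E_t,\ldots,E_{m+2}$ cost at least $v_t-v_m$. We show that the remaining purchases cost at least $v_m$.

\smallskip
\emph{Case 1: no side offer is used.} If $m\ge8$, then exactly one color has been bought from $E_m$, so some $O_{m,i}$ is open with both colors alive. Hence $m=6$, and the remaining purchases form a blocking play of $\mE$.

\smallskip
In the other two cases, $\mL_t$ is available, so at most one color stays alive.

\smallskip
\emph{Case 2: a side offer is used, and $\mE$ is not.} Define the \emph{excess} of a remaining early purchase as its price minus $4/7$ for each previously alive color of $[m]$ that it includes. Purchases from $\mL_t$ have nonnegative excess. A purchase from $O_{m',i}$ with $m'>m$ has excess at least $\eps_m$: it includes at most one color of $[m]$ if $m'=m+2$, and none otherwise. If nothing is bought from $E_m$, which includes the case $m=6$, these are the only purchases to consider, and the total excess is at least $\eps_m$.

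Otherwise, only one color is bought from $E_m$, with excess at least $\eps_{m-2}$, and only one offer $O_{m,i}$ is open. At most one purchase from it has negative excess, and that excess is $\eps_m-\eps_{m-2}$. Again the total is at least $\eps_m$. Lemma~\ref{lem:end} now bounds the remaining cost from below by $\eps_m+\frac47(m-3)+\frac65=v_m$.

\smallskip
\emph{Case 3: both a side offer and $\mE$ are used.} Then $m=6$. The play pays at least $4/7$ to a side offer and at least $0.775$ to the root of $\mE$. It kills at least three colors of $[4]$ through $\mL_t$ and the copies of $\mF$. If it uses an upper block, its purchases from these schemes cost at least $1+\frac45$. If not, early purchases cost at least $4/7$ for each of the colors $3,4$ that they include, and Lemma~\ref{lem:end} for the colors $[4]$ gives a cost of at least $\frac47+\frac65$. Either way, the remaining cost is at least $\frac47+0.775+\frac47+\frac65>v_6$.
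\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main} for $s=5$]
For $t\in\{1,2,4\}$, use~\eqref{eq:oldupper}. For the other values, combine Proposition~\ref{prop:transfer} with Lemma~\ref{lem:odd} or Lemma~\ref{lem:even}.
\end{proof}

\section{Recursive Lower Bounds}\label{sec:lower}
The recursions in~\cite{Sud05b,LLO25} count cliques by bounding the sizes of common neighborhoods. For $s=5$, we also track their chromatic numbers. If removing a further color from a common neighborhood is cheap, then that color has small chromatic number there, and this improves the bound on its size.

Consider sequences of graphs $G_h$, with $h\to\infty$, such that $\alpha_5(G_h)\le h$ and $G_h$ has an $m$-edge-coloring with no monochromatic triangle. Such a sequence has \emph{size} $V$ if $G_h$ has $h^{1+V+o(1)}$ vertices. Let $V_m$ be the supremum of the possible sizes. For $y\ge0$, let $W_m(y)$ be the supremum when one color, called \emph{red}, is also required to form a graph of chromatic number at most $h^{y+o(1)}$.

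We have $\f53m(n)\ge n^{1/(1+V_m)-o(1)}$, so our goal is $V_m\le v_m$. By~\eqref{eq:oldlower}, this holds for $m\le3$. Passing to a largest set with no red edge gives
\begin{equation}\label{eq:trivial}
W_m(y)\le\min\{V_m,\ V_{m-1}+y\}.
\end{equation}
In a colored $K_5$, a vertex $i$ \emph{sees} a color on $S$ if some edge from $i$ to $S$ has that color.

\begin{lemma}\label{lem:profile}
For every $m$-colored sequence of size $V>0$, there are a coloring $c$ of $K_5$ with no monochromatic triangle and a function $D$ on the subsets of $[5]$ with the following properties. We have $D(S)=0$ for $|S|\le1$, and $D(S)\le|S|-1$ for $S\ne\varnothing$. For $i\notin S$, the difference $I(i\mid S)=D(S\cup\{i\})-D(S)$ is nondecreasing in $S$. Moreover:
\begin{enumerate}[(a)]
\item If $i$ sees at least $r$ colors on $S$, then $V\le I(i\mid S)+V_{m-r}$.
\item If, in addition, $i\notin S'\supseteq S$ and $i$ sees at least $r+1$ colors on $S'$, then
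\[ V\le I(i\mid S)+W_{m-r}\bigl(I(i\mid S')-I(i\mid S)\bigr). \]
\item If $c(ij)\ne c(ik)$, then $V\le D(ij)+D(ik)+V_{m-2}$.
\item If red has chromatic number at most $h^{y+o(1)}$ and $c(ij)$ is not red, then $V\le D(ij)+y+V_{m-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be the number of vertices of $G_h$. Take a maximal family $\mK_0$ of copies of $K_5$ in which each $j$-set, for $1\le j\le5$, lies in at most $\lceil(N/h)^{5-j}\rceil$ members. Call a set \emph{full} if it attains this bound. Every $K_5$ contains a full set, and there are $O(|\mK_0|(h/N)^{5-j})$ full $j$-sets. Keep each vertex with probability $3h/N$ and delete a vertex from each surviving full set. What remains is $K_5$-free, so $3h-O(|\mK_0|(h/N)^5)\le h$. Thus $|\mK_0|=\Omega(N^5/h^4)$.

Order the vertices of each member, and let $\pi_S$ be the projection to the coordinates in $S$. By pigeonholing, there is a subfamily $\mK_1$ of relative size $\gamma=h^{-o(1)}$ whose members have the same color pattern $c$ and, for each $S$, lie in $\pi_S$-fibers of $\mK_0$ with sizes in a fixed interval $[f_S,2f_S]$. Repeatedly delete from $\mK_1$ any nonempty $\pi_S$-fiber with fewer than $\gamma f_S/64$ members. For each $S$ there are at most $|\mK_0|/f_S$ fibers, so at least half of $\mK_1$ survives.

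In the surviving family $\mK$, the nonempty fibers of each projection have equal size up to a factor $h^{o(1)}$. Pass to a subsequence along which $c$ is constant and
\[ |\pi_S\mK|=N^{|S|}h^{-D(S)+o(1)}\qquad\text{for all }S, \]
where $D(S)\ge0$. The degree bounds in $\mK_0$ give $D(S)\le|S|-1$ for nonempty $S$.

For $x\in\mK$, let $A_{i,S}(x)=\{x'_i:x'\in\mK,\ \pi_Sx'=\pi_Sx\}$. This set has size $Nh^{-I(i\mid S)+o(1)}$, shrinks as $S$ grows, and spans no edge of a color that $i$ sees on $S$. This proves monotonicity and~(a).

Now consider the sets $A_{i,S'}(x')$, indexed by the elements $\pi_{S'}x'$ of $\pi_{S'}\mK$ that extend $\pi_Sx$. Up to factors $h^{o(1)}$, they have equal size and cover each point of $A_{i,S}(x)$ equally often. A random choice shows that $h^{I(i\mid S')-I(i\mid S)+o(1)}$ of them cover $A_{i,S}(x)$. This bounds the chromatic number, within $A_{i,S}(x)$, of every color that $i$ sees on $S'$, and proves~(b).

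In particular, $A_{i,\varnothing}(x)$ has $Nh^{-o(1)}$ vertices, and color $c(ij)$ has chromatic number at most $h^{D(ij)+o(1)}$ on it. Taking a largest class in the common refinement of two proper colorings gives~(c) and~(d).
\end{proof}

The special role of the pentagon coloring was pointed out in the concluding remarks of~\cite{LLO25}. The next lemma lets us treat all other colorings together.

\begin{lemma}\label{lem:pentagon}
A coloring of $K_5$ with no monochromatic triangle is either a pentagon coloring or has two vertices that each see at least three colors.
\end{lemma}
\begin{proof}
Suppose that four vertices each see at most two colors. If some vertex had three edges of one color, their other ends would span a non-monochromatic triangle avoiding that color. Two vertices of this triangle would then see three colors. So every color class has maximum degree at most two. Our four vertices therefore have even degree in every color, and by parity so does the fifth. Each color class is thus a $4$-cycle or a $5$-cycle. As there are ten edges, there are two $5$-cycles.
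\end{proof}

\begin{proposition}\label{prop:lower}
For every $m\ge1$, we have $V_m\le v_m$. For odd $m\ge3$ and $y\ge0$, we also have
\begin{equation}\label{eq:W}
W_m(y)\le v_{m-1}+\frac{y+y_m}2.
\end{equation}
\end{proposition}
\begin{proof}
We use induction on $m$. Take an $m$-colored sequence of size $V>0$ with $m\ge3$, and apply Lemma~\ref{lem:profile}. Let $r$ be the maximum of $D(ij)$ over all edges. Let $a$ be the minimum of $I(i\mid jk)$ over all triples with $c(ij)\ne c(ik)$. By~(a), we have $a\ge V-v_{m-2}$.

Suppose that some color class of $c$ is a $5$-cycle. Starting with the ends of any edge, we can order the vertices so that each of the last three sees at least two colors on its predecessors. Hence, in this case,
\begin{equation}\label{eq:pent}
r+3a\le D([5])\le4.
\end{equation}

\emph{The case $m=3$.} We need to show that $W_3(y)\le1+y/2$. If $c$ has a triangle with no red edge, label it $ijk$ so that $k$ sees two colors on $ij$. By~(a) and~(d),
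\[ 2\ge D(ij)+I(k\mid ij)\ge(V-y)+V. \]
Otherwise the red graph of $c$ has neither a triangle nor an independent triple, so it is a $5$-cycle. Then~(d) and~\eqref{eq:pent} give $(V-y)+3V\le4$. In both cases, $V\le1+y/2$.

\smallskip
\emph{An inequality for the other colorings.} Let $m\ge4$, and suppose that $c$ is not a pentagon coloring. By Lemma~\ref{lem:pentagon}, we may assume that the vertices $4$ and $5$ each see at least three colors, and hence at least two on $123$. Let $P$ be any number with $W_{m-2}(z)\le P+z/2$ for all $z\ge0$. By~(b), both $I(4\mid123)+I(4\mid1235)$ and $I(5\mid123)+I(5\mid1234)$ are at least $2(V-P)$. These four terms sum to $2D([5])-2D(123)$. The triangle $123$ is not monochromatic, so~(a) gives $D(123)\ge(V-v_{m-1})+(V-v_{m-2})$. Since $D([5])\le4$, we obtain
\begin{equation}\label{eq:nonpent}
4V\le4+v_{m-1}+v_{m-2}+2P.
\end{equation}

\emph{Even $m\ge4$.} Averaging the bounds~\eqref{eq:trivial} and~\eqref{eq:W} for $m-1$, and using~\eqref{eq:y}, we get
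\[ W_{m-1}(z)\le v_{m-2}+\frac{y_{m-1}}4+\frac{3z}4=v_m-1+\frac{3z}4. \]
If $c$ is a pentagon coloring, choose $i,j,k$ with $c(ij)\ne c(ik)$ and $I(i\mid jk)=a$. By~(b) and~\eqref{eq:pent},
\[ V\le D(ij)+W_{m-1}(a-D(ij))\le v_m-1+\frac{r+3a}4\le v_m. \]
Otherwise,~\eqref{eq:trivial} allows $2P=v_{m-2}+v_{m-3}$ in~\eqref{eq:nonpent}. The formula for $v$ gives $v_{m-1}+v_{m-3}\le2v_{m-2}$, so $V\le1+v_{m-2}\le v_m$.

\smallskip
\emph{Odd $m\ge5$.} By~\eqref{eq:trivial}, it is enough to prove~\eqref{eq:W} for $y\ge y_m$.

Suppose first that $c$ is a pentagon coloring. By~(c), we have $r\ge(V-v_{m-2})/2$, so~\eqref{eq:pent} gives $V\le v_{m-2}+8/7=v_m$. If red has chromatic number at most $h^{y+o(1)}$, then~(d) gives $r\ge V-v_{m-2}-y$, and therefore
\[ V\le v_{m-2}+1+\frac y4\le v_{m-1}+\frac{3y_m}4+\frac y4\le v_{m-1}+\frac{y+y_m}2. \]
The middle inequality follows from~\eqref{eq:y2} for $m\ge7$, and from $2.2\le2.225$ for $m=5$.

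For any other coloring, induction allows $2P=2v_{m-3}+y_{m-2}$ in~\eqref{eq:nonpent}. We claim that $V\le v_{m-1}+y_m$. For $m=5$, we get $4V\le4+2+1.2+2=4(v_4+y_5)$. For $m\ge7$, equations~\eqref{eq:y} and~\eqref{eq:y2} turn~\eqref{eq:nonpent} into
\[ 4V\le4v_{m-1}+1+\frac{3y_m}4+\frac{y_{m-2}}2, \]
so we need $4+2y_{m-2}\le13y_m$. For $m=7$, this reads $23/5\le65/14$. For $m\ge9$, the left side is at most $36/7$ and the right side is at least $39/7$.

The claim implies~\eqref{eq:W} for $y\ge y_m$. It also implies $V\le v_m$, since $v_4+y_5=2.3<82/35=v_5$ and $v_{m-1}+y_m=v_m-\eps_{m-1}/3$ for $m\ge7$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The remaining lower bound is a consequence of~\eqref{eq:oldlower}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:many}]
Put $\bar g=\frac1{s-1}\sum_{i=2}^sg(i)$. Induction in~\eqref{eq:oldlower} gives $1/a_t\le t/\bar g+O_s(1)$, so it suffices to show that $\bar g>g(s)-2$. Let $n_k$ be the largest $i$ with $g(i)\le k$. Joining two copies of a coloring by a new color shows that $n_{k+1}\ge2n_k$. Since $n_{g(s)-1}\le s-1$,
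\[ \sum_{i=2}^s\bigl(g(s)-g(i)\bigr)=\sum_{k=1}^{g(s)-1}(n_k-1)<2(s-1).\qedhere \]
\end{proof}

\section{Concluding Remarks}\label{sec:con}
For triangle-free colorings, the exponent is now known whenever $s\le5$ or $t\le\ell+1$. We have not determined it for $s\ge6$ and $t\ge\ell+2$. The case $s=5$ suggests that the answer depends on the structure of the colorings of $K_s$ with no monochromatic triangle, and not only on Ramsey numbers. It would be interesting to know whether Proposition~\ref{prop:transfer} always gives the right exponent when $b=3$. One obstacle is that the function $D$ in Lemma~\ref{lem:profile} is not known to come from a subspace arrangement.

For $b\ge4$, we do not expect Theorem~\ref{thm:general} to be tight. Our analysis treats a color as lost after a single purchase, whereas a neighborhood in a $K_b$-free graph can still contain many edges. When $s$ is not much larger than $b$, overlaying the graphs of~\cite{Bra26,BJS26} should do better. Combining those graphs with schemes is a natural next step.

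\end{document}
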